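\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\r{\mathbb R}
\def\z{\mathbb Z}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Calabi--Yau manifolds given by lattice polytopes]
{The number of topological types of Calabi--Yau manifolds given by lattice polytopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC-class}: 52B20; 14M25; 14J32}

\begin{document}

\begin{abstract}
We show that the triangulations of one lattice simplex give more than $10^{24}$
homotopy types of simply connected Calabi--Yau threefolds. In dimension $n$ the same
construction gives a number of homotopy types that is triply exponential in $n$.
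For smooth toric hypersurfaces this order of growth is exact.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

A {\it lattice polytope} is the convex hull of a finite subset of $\z^d$. A lattice
simplex is {\it unimodular} if its vertices form an affine basis of the lattice in its
plane. A triangulation is {\it unimodular} if all its simplices are, and {\it regular}
if its maximal simplices are the domains of linearity of a convex function. A lattice
polytope is {\it reflexive} if it has an interior lattice point, the {\it center}, at
unit lattice distance from every facet.

A {\it Calabi--Yau $n$-fold} is a smooth complex projective variety $X$ of dimension $n$
with trivial canonical class and with $H^i(X,\mathcal O_X)=0$ for $0<i<n$. By Batyrev's
construction~\cite{Bat}, a regular unimodular triangulation of a reflexive polytope of
dimension $n+1$ determines a family of Calabi--Yau $n$-folds.

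In this paper we find the order of growth of the number of homotopy types so obtained,
and give explicit lower bounds in every dimension $n\ge3$ (Theorem~\ref{main} in
Section~\ref{formulation}).

\vspace{2mm}

Toric geometry is one of the main reasons for classifying lattice polytopes. It is the
source of the first problem in Karpenkov's paper on lattice-regular
polytopes~\cite{Kar}, which asks for a complete invariant of lattice polygons. Where a
classification is out of reach one counts the classes, as Arnold~\cite{Arn} and B\'ar\'any
and Vershik~\cite{BV} did. For geometry such a count gives only an upper bound, since
different polytopes and triangulations can give the same manifold. This leads to the
following question.

\begin{problem}\label{count}
How many topologically distinct Calabi--Yau $n$-folds are given by triangulated lattice
polytopes?
\end{problem}

For $n=3$ there are $473\,800\,776$ reflexive polytopes, and they give $30\,108$ pairs of
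Hodge numbers~\cite{KS}. Their triangulations give at most about $10^{428}$
threefolds~\cite{DMR}. The difficulty is to prove that threefolds with equal Hodge numbers
are different; see~\cite{JTT}. This has been done by computer for Picard number at most
six~\cite{Cha,Gen}, with tens of thousands of types as the result. For $n=4$, Sch\"oller
and Skarke~\cite{SS} found $532\,600\,483$ sets of Hodge numbers, singular fourfolds being
allowed. For large $n$ there are Calabi--Yau $n$-folds with doubly exponential Betti
numbers~\cite{ETW,Sin}. We know of no earlier lower bound for the number of types that is
more than doubly exponential.

We obtain more than $10^{24}$ homotopy types of threefolds, more than $10^{1236}$ of
fourfolds, and a triply exponential number in general. In each dimension all our manifolds
come from one simplex and are birational to each other.

The triangulations are encoded by words. A run of equal letters gives a chain of divisors,
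each of which has a very large annihilator in the cohomology ring. We show that these
chains can be recognized in the abstract ring, and that their intersection numbers record
their positions in the word. Classes of small rank have been used to study cubic forms of
threefolds~\cite{CT}, and a related idea recovers a fan from equivariant
cohomology~\cite{Mas}. The triangulations themselves are of the known chimney
type~\cite{HPPS}, and crepant resolutions in the Sylvester examples are due to
Singh~\cite{Sin}.

Our bound for threefolds is still far below the upper bound of~\cite{DMR}, and we do not
address the finiteness of the number of all Calabi--Yau $n$-folds. The next step would be
the following.

\begin{problem}
Describe all pairs of triangulations of a reflexive polytope that give isomorphic
cohomology rings.
\end{problem}

Section~\ref{known} collects the known theorems that we use, and
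Section~\ref{formulation} states the main result. We construct the triangulations in
Section~\ref{words} and the invariant in Section~\ref{invariant}.
Sections~\ref{local} and~\ref{ranktwo} compute the invariant, and Section~\ref{proof}
finishes the proof.

\section{Reflexive polytopes and Calabi--Yau hypersurfaces.}\label{known}

Let $P$ be a reflexive polytope of dimension $n+1\ge4$ with center $O$, and let $T$ be a
regular unimodular triangulation of $P$. The cones from $O$ over the boundary faces of
$T$ form the fan of a smooth projective toric variety $Y$, and $-K_Y$ is globally
generated. Let $X\in|-K_Y|$ be a general member. A boundary lattice point $x$ gives a
toric divisor $D_x$; we use the same symbol for its class on $X$. Denote by
$\mathcal V$ the set of lattice points that lie in at least two facets of $P$.

\vspace{2mm}

{\bf Theorem A. (Batyrev~\cite[Section 4]{Bat}; part {\it iii} is from Batyrev and
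Kreuzer~\cite[Section 1]{BK}.)}
{\it The variety $X$ is a Calabi--Yau $n$-fold. Moreover:

i$)$ For distinct points $x_1,\ldots,x_k$ the intersection
$X\cap D_{x_1}\cap\ldots\cap D_{x_k}$ is nonempty if and only if they span a face of $T$
lying in at least two facets of $P$. In this case it has dimension $n-k$.

ii$)$ Suppose that every face of codimension two with a lattice point in its relative
interior is dual to an edge of unit lattice length. Then $H^2(X,\r)$ is spanned by the
classes $D_x$, $x\in\mathcal V$, and the only relations between them are
$\sum\langle m,x-O\rangle D_x=0$ for linear functions $m$.

iii$)$ If the vectors $x-O$, $x\in\mathcal V$, generate the lattice, then $X$ is simply
connected.}

\vspace{2mm}

Define the {\it Sylvester numbers} by $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$, and put
$t_n=s_1\cdots s_n$. Thus $t_3=42$, $t_4=1806$, and $t_5=3263442$. By induction,
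$$
\sum_{i=1}^n\frac1{s_i}=1-\frac1{t_n},\qquad 2^{2^{n-1}}\le t_n<2^{2^n}.
$$

{\bf Theorem B. (Balletti, Kasprzyk, Nill~\cite[Corollary 1.2]{BKN}.)}
{\it A reflexive polytope of dimension $n+1\ge4$ has normalized volume at most $2t_n^2$.}

\section{Definitions and formulation of the main result.}\label{formulation}

\subsection{The Sylvester simplex.}
Fix $n\ge3$ and write $t=t_n$. Put
$$
S_n=\conv(0,s_1e_1,\ldots,s_ne_n)\subset\r^n,\qquad
j_n(q)=t\Big(1-\sum_{i=1}^n\frac{q_i}{s_i}\Big),
$$
$$
\Delta_n=\{(q,h)\mid q\in S_n,\ 0\le h\le 2j_n(q)\}\subset\r^{n+1}.
$$
For example, $\Delta_3=\conv(0,2e_1,3e_2,7e_3,84e_4)$. The function $j_n$ has integer
coefficients and $j_n(1,\ldots,1)=1$. Hence $\Delta_n$ is a reflexive simplex with center
$O=(1,\ldots,1)$. Its facets are $q_i=0$, $h=0$, and $h=2j_n(q)$.

The inner normals of these facets are $e_i$, $e_{n+1}$, and
$(-2t/s_1,\ldots,-2t/s_n,-1)$. Only the last two have a non-primitive difference. The
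corresponding face is $\conv(s_1e_1,\ldots,s_ne_n)$, and its only lattice points are its
vertices, because the $s_i$ are pairwise coprime. So Theorem~A{\it ii} applies to
$\Delta_n$. Theorem~A{\it iii} applies as well, since $0,e_1,\ldots,e_{n+1}\in\mathcal V$.

\subsection{Theorem on the number of homotopy types.}
Denote by $B_n$ the number of homotopy types of smooth anticanonical hypersurfaces in
smooth projective toric varieties of dimension $n+1$ with nef anticanonical class.

\begin{theorem}\label{main}
i$)$ The regular unimodular triangulations of $\Delta_n$ give a set of simply connected
Calabi--Yau $n$-folds with pairwise non-isomorphic graded rings $H^*(X,\r)$. This set has

{\bf for $n=3$:} more than $10^{24}$ elements;

{\bf for $n=4$:} more than $10^{1236}$ elements;

{\bf for every $n\ge4$:} more than $4^{t_n}$ elements.

ii$)$ We have $B_n\le(4t_n^2+1)^{2(n+1)^2t_n^2}$. Consequently
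$$
\log t_n\le\log\log B_n\le(2+o(1))\log t_n,
$$
so that $\log\log B_n$ is of order $2^n$.
\end{theorem}

\begin{remark}
The manifolds in part {\it i} may be taken to be compactifications of one and the same
hypersurface in the torus. Their Hodge numbers coincide; for $n=3$ they are
$h^{1,1}=491$ and $h^{2,1}=11$.
\end{remark}

\section{Triangulations given by words.}\label{words}

\subsection{Words.}
Let $B\subset\r^k$ be a lattice polytope with a regular unimodular triangulation
$\mathcal T$. Let $N$ be a nonzero affine function with integer coefficients that is
nonnegative on $B$. Put $\widehat B=\{(q,h)\mid q\in B,\ 0\le h\le N(q)\}$. The lattice
points of $\widehat B$ over a lattice point $q$ form the {\it column} of $q$. A point
$(q,h)$ is {\it inner} if $0<h<N(q)$.

A {\it word} is a sequence of lattice points of $B$ in which each $q$ occurs $N(q)$ times.
Its positions $1,2,\ldots$ are called {\it steps}. If the step $a$ is the $h$-th
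occurrence of $q$, put $a^-=(q,h-1)$ and $a^+=(q,h)$. We say that $a^-$ {\it dies} and
$a^+$ is {\it born} at $a$. The {\it lifetime} of a point is the closed real interval from
its birth to its death. It is unbounded below for the lowest point of a column, and
unbounded above for the highest one.

\begin{lemma}\label{chimney}
Fix a word. Consider the sets of lattice points of $\widehat B$ that project onto the
vertex set of a face of $\mathcal T$ and whose lifetimes have a common point. They span
the faces of a regular unimodular triangulation of $\widehat B$.
\end{lemma}

\begin{proof}
Let $\psi$ be a convex function defining $\mathcal T$. Lift $(q,h)$ to the height
$C\psi(q)+a_1+\ldots+a_h$, where $a_i$ is the $i$-th occurrence of $q$. For large $C$ each
lower face lies over a simplex of $\mathcal T$. An affine function with a given vertical
slope $\theta$ can be prescribed independently on the columns over the vertices of this
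simplex. So the maximal lower face with slope $\theta$ consists of the points of these
columns whose lifetime contains $\theta$. If it has full dimension, it is a simplex with
one vertical edge of unit length lying over a unimodular simplex. Such a simplex is
unimodular.
\end{proof}

\begin{lemma}\label{base}
The simplex $S_n$ has a regular unimodular triangulation $\mathcal T$ that contains the
simplex $\conv(0,e_1,\ldots,e_n)$ and the simplices $\conv(e_1,\ldots,e_k,2e_k)$ for
$k=1,\ldots,n$.
\end{lemma}

\begin{proof}
For $S_1=[0,2]$ this is clear. The simplex $S_k$ is given by $q\in S_{k-1}$ and
$0\le h\le j_{k-1}(q)+j_{k-1}(q)/t_{k-1}$. So it is the union of the polytope
$0\le h\le j_{k-1}(q)$ and a pyramid of lattice height one over the upper facet of this
polytope. Triangulate the first polytope by Lemma~\ref{chimney}, using a word that starts
with $0,0$. Then add the apex of the pyramid with a large height. The first two steps give
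the two required simplices of dimension $k$. The earlier ones remain in the facet $h=0$.
\end{proof}

We fix this $\mathcal T$ and take $N=2j_n$. Every word $\sigma$ then gives a triangulation
of $\Delta_n$ and a Calabi--Yau $n$-fold $X_\sigma$.

\subsection{A family of words.}
Put $f_1=e_{n-2}$, $f_2=e_{n-1}$, and $f_3=e_n$. The column of $0$ is called the
{\it spine}, and the columns of $f_1,f_2,f_3$ are called the {\it side columns}. We have
$N(0)=2t$ and $N(f_i)\ge t$. Choose integers
$$
1\le s\le t/2-2,\qquad m_0,\ldots,m_s\ge3,\qquad k_1,\ldots,k_s\in\{1,\ldots,6\}
$$
with $m_0+\ldots+m_s=2t-3$, and put $K=k_1+\ldots+k_s$. Cut the first $K$ terms of the
periodic sequence $f_1f_2f_3f_1f_2f_3\ldots$ into consecutive {\it blocks}
$A_1,\ldots,A_s$ of lengths $k_1,\ldots,k_s$. Consider the word
$$
\sigma=\underbrace{0\,0\,f_1f_2f_3\;0\,f_1f_2f_3}_{\text{head}}\ \
\underbrace{0^{m_0}A_1\,0^{m_1}\ldots A_s\,0^{m_s}}_{\text{middle}}\ \
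\underbrace{\ldots\ldots\ldots}_{\text{tail}}\,.
$$
The tail lists first the remaining letters $f_1,f_2,f_3$ and then all other letters, in an
order that depends only on $K$. The last four steps of the head are called the
{\it last round}.

A block contains each $f_i$ at most twice. So $f_i$ occurs at most $2+2s<N(f_i)$ times
before the tail. Denote by $\mathcal W_K$ the set of all such words with a given $K$.
The main part of the proof is the following statement.

\begin{proposition}\label{distinct}
If $\sigma$ and $\sigma'$ are distinct words of $\mathcal W_K$, then the graded rings
$H^*(X_\sigma,\r)$ and $H^*(X_{\sigma'},\r)$ are not isomorphic.
\end{proposition}

\section{An invariant of the cohomology ring.}\label{invariant}

Let $X$ be a smooth projective $n$-fold, $H=H^2(X,\r)$, and
$F(u_1,\ldots,u_n)=\int_Xu_1\cdots u_n$. For $g\in H$ put $F_g(u)=F(g,u,\ldots,u)$. By the
hard Lefschetz theorem and Poincar\'e duality, $F_g=0$ only for $g=0$.

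Let $\mathcal L(g)\subset H^*$ be the span of the linear forms
$F(g,u_1,\ldots,u_{n-2},\cdot)$. Then $F_g$ is a polynomial in the elements of
$\mathcal L(g)$.

\begin{definition}
A class $g\in H$ is {\it thin} if $\dim\mathcal L(g)=2$ and $F_g(g)\ne0$. Two thin classes
$g,g'$ are {\it joined} if $F(g,g',\cdot,\ldots,\cdot)$ is not identically zero. The
connected components of this graph are called {\it clusters}.

The {\it size} of a cluster is the dimension of the sum of the spaces $\mathcal L(g)$ over
its elements. Its {\it spread} is the supremum, possibly infinite, of
$$
\mu(g,g')=\left|1-\frac{F(g,\ldots,g)\,F(g,\ldots,g,g',g')}{F(g,\ldots,g,g')^2}\right|
$$
over the pairs of its elements for which the denominator is nonzero. The {\it type} of a
cluster is the pair (size, spread).
\end{definition}

Note that $\mu$ does not change when $g$, $g'$, or $F$ is rescaled.

\begin{lemma}\label{types}
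There are finitely many clusters. The multiset of their types depends only on the graded
ring $H^*(X,\r)$.
\end{lemma}

\begin{proof}
Take classes $g_i$ from distinct clusters. Then $F(g_i,g_k,\ldots,g_k)$ is nonzero exactly
for $i=k$, so the $g_i$ are linearly independent. The ring determines $F$ up to a nonzero
factor, which gives the second statement.
\end{proof}

\section{Local relations.}\label{local}

In this section and the next one we fix $\sigma\in\mathcal W_K$ and put $X=X_\sigma$.

By Theorem~A{\it ii}, $H$ is the space of functions on $\mathcal V$ modulo linear functions
of $x-O$. In particular it does not depend on $\sigma$. A linear form $\ell$ on $H$ is the
same as a {\it relation} $\sum\ell(x)(x-O)=0$, where $\ell(x)=\ell(D_x)$. We write
$\ell=\sum\ell(x)[x]$.

Put $\nu=\{(e_i,0)\mid i\le n-3\}$. This set is empty for $n=3$. The vectors $x-O$ for
$x\in\nu$ are independent, so a relation is determined by its coefficients outside $\nu$.
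{\it When speaking of supports we disregard the points of $\nu$.}

For $g\in H$ consider the symmetric bilinear form
$$
M_g(u,u')=\int_X g\,u\,u'\prod_{x\in\nu}D_x .
$$
We regard it as a matrix with entries $M_g(x,x')=M_g(D_x,D_{x'})$, indexed by
$\mathcal V\setminus\nu$. Its rows are relations, and they belong to $\mathcal L(g)$.

\subsection{Linked points.}
Call two distinct points $x,x'\notin\nu$ {\it linked} if $\{x,x'\}\cup\nu$ spans a face
lying in at least two facets of $\Delta_n$. By Theorem~A{\it i}, $M_g(x,x')=0$ for distinct
points that are not linked.

\begin{lemma}\label{linked}
An inner point of the spine or of a side column is linked with its two neighbors in the
column. Apart from these, it is linked exactly with the following points.

i$)$ For a point of the spine: the points of the side columns whose lifetimes meet its own.

ii$)$ For a point over $f_i$: the point $(2f_i,0)$, and the points of the spine whose
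lifetimes meet its own.
\end{lemma}

\begin{proof}
These inner points die before any step outside the spine and the side columns. So in every
other column only the lowest point is alive together with them.

The only maximal simplex of $\mathcal T$ at $0$ is $\conv(0,e_1,\ldots,e_n)$. This leaves
only the points listed in {\it i}.

A face containing an inner point lies neither in $h=0$ nor in $h=2j_n(q)$. Suppose it
contains $\nu$ and a point over $f_i$, and lies in two facets. Then the coordinates
corresponding to the other two side columns vanish on it. In the $(n{-}2)$-dimensional face
of $S_n$ so defined, $\conv(e_1,\ldots,e_{n-3},f_i)$ is a wall of $\mathcal T$. By
Lemma~\ref{base}, the two simplices containing this wall have the additional vertices $0$
and $2f_i$. This leaves only the points listed in {\it ii}.

Conversely, all the listed points are linked with the given one by Lemmas~\ref{chimney}
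and~\ref{base}.
\end{proof}

\subsection{Runs.}
Let $a$ be a step of the last round or of the middle. We define its {\it flank} and a
function $c$ on its column.

If $a$ is a spine step, its flank consists of the three side points alive at $a$. Denote
their heights by $h_1,h_2,h_3$, and put
$$
c(0,h)=h_1+h_2+h_3-(n-1)h-1 .
$$
If $a$ is a step over $f_i$, its flank consists of the spine point $(0,h_0)$ alive at $a$
and the point $(2f_i,0)$. Put $c(f_i,h)=h_0-2h$.

By Lemma~\ref{linked}, no two points of a flank are linked. A direct check gives the relation
\begin{equation}\label{ell}
\ell_a=\sum_{w\text{ in the flank}}[w]+c(a^+)[a^-]-c(a^-)[a^+].
\end{equation}
Here the omitted coefficients on $\nu$ equal $1$ for a spine step and $0$ for a side step.
Up to a factor, $\ell_a$ is the only relation supported on the flank and $a^\pm$. Indeed,
after removing one point of the flank we are left, together with $\nu$, with a boundary
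face of the triangulation.

A {\it run} is a maximal set of steps of one column with the same flank. The function $c$
is the same for all steps of a run. The {\it hull} of a run $\rho$ consists of its flank
and the points $a^\pm$ for $a\in\rho$. The common endpoints of two steps of $\rho$ are its
{\it interior points}. Let $R_\rho$ be the space of relations supported on the hull. Each
further step adds one point and does not enlarge the span, so $\dim R_\rho=|\rho|$.

The runs in the last round consist of one step. The side runs in the middle consist of at
most two steps. The spine runs in the middle are the pieces $0^{m_r}$. Let $-\gamma_r$ be
the value of $c$ at the lowest endpoint of the piece $0^{m_r}$. Then
\begin{equation}\label{gamma}
\gamma_0=3n-8,\qquad \gamma_r=\gamma_{r-1}+(n-1)m_{r-1}-k_r\ \ge\ \gamma_{r-1}\ \ge\ 1 .
\end{equation}
So $c<0$ at all endpoints of these runs. For the spine step $a$ of the last round we have
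$c(a^+)=5-3n$. Thus $c(a^+)\ne0$ for every spine step under consideration.

\begin{lemma}\label{hull}
A point linked with all points of the flank of a run is an endpoint of a step of this run.
\end{lemma}

\begin{proof}
First we show that such a point $x$ lies in the column of the run. For a spine run, the
flank consists of inner points of three different side columns, and we apply
Lemma~\ref{linked}{\it ii}.

For a run over $f_i$, the point $x$ is linked with an inner spine point $w$ born in the last
round or later. So $x$ lies on the spine or is an inner side point. A spine point is not
linked with $(2f_i,0)$, since $0$ and $2f_i$ are not adjacent in $\mathcal T$. An inner point
of another side column is not linked with $(2f_i,0)$ by Lemma~\ref{linked}{\it ii}.

The lifetime of $x$ meets the lifetime of each flank point. Hence it meets their
intersection, and the steps of the column that lie in this intersection are exactly the
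steps of the run.
\end{proof}

\subsection{The part of the ring that does not depend on the word.}
Let $W$ be the set of points over $0,e_1,\ldots,e_n$ whose lifetimes meet the middle. It is
the same for all words of $\mathcal W_K$. Put
$$
\Omega=\operatorname{span}\{D_x\mid x\in\mathcal V\setminus W\}\subset H .
$$

\begin{lemma}\label{fixed}
For $g\in\Omega$ the form $F(g,\cdot,\ldots,\cdot)$ is the same for all
$\sigma\in\mathcal W_K$.
\end{lemma}

\begin{proof}
Erasing the letters $0$ from $\sigma$ gives a word that depends only on $K$. So do the head
and the tail. Hence a face that depends on $\sigma$ contains a spine point, and the common
lifetime of its vertices meets the middle. All its vertices therefore lie in $W$.

It follows that the star of a point $x\notin W$ in the fan does not depend on $\sigma$. This
star determines the toric variety $D_x$ and the restrictions to it of all toric divisors,
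including $-K_Y$. So it determines $F(D_x,\cdot,\ldots,\cdot)$.
\end{proof}

A {\it test point} is either a spine point that is born and dies in the middle, or an
interior point of a side run in the middle.

\begin{lemma}\label{rows}
i$)$ A class $g$ lies in $\Omega$ if and only if the rows of $M_g$ at all test points of the
spine vanish.

ii$)$ Let $\rho$ be a run with $|\rho|\ge2$. If the rows of $M_g$ at the interior points of
$\rho$ vanish, then $\ell(g)=0$ for all $\ell\in R_\rho$.
\end{lemma}

\begin{proof}
Let $p$ be a test point and let $x$ be linked with $p$. The linear form
$C_{px}\colon g\mapsto M_g(p,x)$ is the class of a nonempty curve, so it is a nonzero
relation. By Theorem~A{\it i} it is supported on $p$, $x$, and the points $x'$ for which
$\{p,x,x'\}\cup\nu$ spans a face lying in two facets.

If $p$ and $x$ are the endpoints of a step $a$, the points $x'$ form the flank of $a$. So
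$C_{px}$ is a multiple of $\ell_a$.

If $p$ and $x$ lie in different columns, there are two points $x'$, and both lie in these
two columns. One of them dies at the beginning of the common lifetime of $p$ and $x$, and
the other is born at its end. The four points form two triangles with the common edge $px$.
So $C_{px}$ has nonzero coefficients at both points $x'$.

Now let $p$ be an interior point of $\rho$ and let $x$ be in the flank. Then $C_{px}$ is
proportional to the second difference along the column at $p$. These second differences
together with one $\ell_a$ span $R_\rho$. This proves {\it ii}.

We turn to {\it i}. All neighbors of a spine test point in the fan lie in $W$, so its row
vanishes for $g\in\Omega$. Conversely, suppose that all these rows vanish. Let $a$ be the
first step of the middle. Subtracting a linear function, we may assume that $g$ vanishes on
$\nu$, on $a^\pm$, and on two points of the flank of $a$. Since $\ell_a(g)=0$, it vanishes
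on the third point as well.

Go through the further steps $b$ of the middle in order. Let $p$ be the spine point alive
just before $b$. Let $x$ be a side point alive at the same time, taken in the column of $b$
if $b$ is a side step. The relation $C_{px}$ involves $b^+$ with a nonzero coefficient, and
otherwise only points at which $g$ is already known to vanish. So $g(b^+)=0$. Hence $g$
vanishes on $W$, that is, $g\in\Omega$.
\end{proof}

\section{Thin classes.}\label{ranktwo}

\subsection{Thin classes of a spine run.}
Let $\rho$ be a spine run in the middle. For steps $a<b$ of $\rho$ put
$$
G_{ab}=\sum_p c(p)D_p,\qquad G_{ba}=-G_{ab},
$$
where $p$ runs over the spine points from $a^+$ to $b^-$. Put also $v_a=c(a^-)c(a^+)$.
Since $c$ is negative and decreasing, the numbers $v_a$ are positive and strictly increasing
along the run. By~\eqref{ell}, for distinct $a,b,e\in\rho$ we have
\begin{equation}\label{values}
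\ell_a(G_{ab})=-v_a,\qquad \ell_b(G_{ab})=v_b,\qquad \ell_e(G_{ab})=0 .
\end{equation}
The forms $\ell_a$, $a\in\rho$, are independent, because their highest spine points $a^+$
are distinct and have nonzero coefficients.

\begin{lemma}\label{tent}
We have $F_{G_{ab}}=\ell_a^{\,n-1}-\ell_b^{\,n-1}$, and the class $G_{ab}$ is thin. Every
class $g$ with $\mathcal L(g)\subset\operatorname{span}(\ell_a,\ell_b)$ is a multiple of
$G_{ab}$.
\end{lemma}

\begin{proof}
Let $a<b$ and $\mathcal L(g)\subset\operatorname{span}(\ell_a,\ell_b)$. Then $F_g$ is a
form of degree $n-1$ in $\ell_a$ and $\ell_b$. The point $a^-$ occurs in $\ell_a$ but not
in $\ell_b$, and the point $b^+$ occurs in $\ell_b$ but not in $\ell_a$. Since
$D_{a^-}D_{b^+}=0$, the form has no mixed terms. So
$F_g=\alpha\ell_a^{\,n-1}+\beta\ell_b^{\,n-1}$.

Take the $n-1$ points consisting of $\nu$ and two points of the flank. The product of their
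classes vanishes on $X$, while $\ell_a$ and $\ell_b$ equal $1$ at each of these points.
Hence $\beta=-\alpha$.

Apply this to $g=D_p$, where $p=a^+=b^-$. The neighbors of $p$ in the fan are $a^-$, $b^+$,
the flank, and $\nu$. So $\mathcal L(D_p)$ does lie in the span of $\ell_a$ and $\ell_b$.
The points $p$, $b^+$, $\nu$, and one point of the flank define a toric curve with relation
$\ell_b$. Its intersection with $X$ is the sum of the coefficients of $\ell_b$, namely
$n-(n-1)=1$. Computing the same number from $F_{D_p}$ gives $\alpha c(p)=1$.

Summing over $p$, we get the formula for $F_{G_{ab}}$. By~\eqref{values},
$F_{G_{ab}}(G_{ab})=(-v_a)^{n-1}-v_b^{n-1}\ne0$, so $G_{ab}$ is thin. The last statement
follows because $F_g$ determines $g$.
\end{proof}

\subsection{Thin classes with a nonzero row at a test point.}

\begin{proposition}\label{classification}
Suppose that $g$ is thin and that $M_g$ has a nonzero row at a test point. Then there is a
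run $\rho$ in the middle such that $\mathcal L(g)\subset R_\rho$ and one of the following
holds:

{\bf 1)} $\rho$ is a spine run, and $g$ is a multiple of $G_{ab}$ for some $a,b\in\rho$;

{\bf 2)} $\rho$ is a side run of two steps, and $\mathcal L(g)=R_\rho$.

In both cases $g\notin\Omega$.
\end{proposition}

\begin{proof}
Write $M=M_g$. The rank of $M$ is at most two.

{\it A row proportional to $\ell_a$.}
Order the points by the time of their death, placing those that never die last. The
{\it lead} of a nonzero row is the first point of its support. Rows with distinct leads are
independent.

Start at a test point $z_1$ with a nonzero row. If the lead of the row at $z_i$ precedes
$z_i$, call this lead $z_{i+1}$. The row at $z_{i+1}$ is nonzero by symmetry. Three such
moves would give three rows with distinct leads. So we stop at a point
$z\in\{z_1,z_2,z_3\}$ whose row involves no point preceding $z$.

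Let us locate $z$, using Lemma~\ref{linked}. The point $z_2$ lies on the spine or on a side
column, and it does not die before $z_1$ is born. So it dies in the middle, and it is born
in the last round or later. In the same way $z_3$ dies in the last round or in the middle.
Hence in all cases $z$ is an inner point, and $z=a^-$ for a step $a$ of the last round or
of the middle.

The points linked with $z$ that die after $z$ are $a^+$ and the flank of $a$. Therefore the
row at $z$ equals $\kappa\ell_a$ with $\kappa\ne0$. Let $\rho$ be the run of $a$.

\vspace{2mm}

{\it Case 1: $\ell_a(z)\ne0$.}
By~\eqref{ell} this is always the case for a spine step. Put $\lambda=\kappa/\ell_a(z)$.
The matrix $M'=M-\lambda\,\ell_a\otimes\ell_a$ has a zero row at $z$, and its rank is at
most one. For distinct flank points $w,w'$ we have $M(w,w')=0$, so $M'(w,w')=-\lambda\ne0$.
Thus
$$
M=\lambda\,\ell_a\otimes\ell_a+\lambda'\,\ell'\otimes\ell',
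$$
where $\lambda'\ne0$, $\ell'(z)=0$, and $\ell'$ is nonzero at every point of the flank.

Let $x$ be a point of the support of $\ell'$ other than $a^\pm$ and the flank points. Then
$M(x,w)=\lambda'\ell'(x)\ell'(w)\ne0$ for all flank points $w$. By Lemma~\ref{hull}, $x$ is
in the hull of $\rho$. So $\ell'\in R_\rho$.

Further, let $x,x'$ be distinct points of the support of $\ell'$ in the column of $\rho$.
Neither of them is $z$, so at least one lies outside the support of $\ell_a$. Hence
$M(x,x')\ne0$, and $x,x'$ are neighbors in the column. It follows that $\ell'$ is supported
on the flank and on the endpoints of one step $b\in\rho$. So $\ell'$ is proportional to
$\ell_b$, and $b\ne a$.

\vspace{2mm}

{\it Case 2: $\ell_a(z)=0$.}
Here $a$ is a side step. The row at $z$ is nonzero and $M(z,z)=0$. So $M$ has rank two, and
it factors as
$$
M=\ell_a\otimes\ell'+\ell'\otimes\ell_a,\qquad \ell'(z)=\kappa .
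$$
If $x$ is in the support of $\ell'$ but not in that of $\ell_a$, then the row at $x$ is a
nonzero multiple of $\ell_a$. So $x$ is linked with both flank points. By Lemma~\ref{hull}
we again have $\ell'\in R_\rho$.

\vspace{2mm}

{\it Conclusion of the proof.}
In both cases $\ell_a$ and $\ell'$ are independent and span the row space of $M$. Hence they
span $\mathcal L(g)$, and $|\rho|=\dim R_\rho\ge2$. So $\rho$ lies in the middle. If $\rho$
is a spine run, we are in Case~1, and Lemma~\ref{tent} gives the first alternative. If $\rho$
is a side run, then $|\rho|=2$, which gives the second one.

By symmetry, $M$ has a nonzero row at every point in the support of an element of its row
space. For a spine run, the support of $\ell_a$ contains both $a^-$ and $a^+$, and one of
them is a test point. For a side run, it contains the spine point of the flank, which is a
test point. So $g\notin\Omega$ by Lemma~\ref{rows}{\it i}.
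\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{proof}

\subsection{Proof of Proposition~\ref{distinct}.}

{\it The clusters.}
Let $g$ be a thin class outside $\Omega$. By Lemma~\ref{rows}{\it i} and
Proposition~\ref{classification}, $\mathcal L(g)\subset R_\rho$ for a run $\rho$ in the
middle with $|\rho|\ge2$. Let $g'$ be a thin class joined to $g$. Then $\ell(g')\ne0$ for
some $\ell\in R_\rho$. By Lemma~\ref{rows}{\it ii}, $M_{g'}$ has a nonzero row at an
interior point $p$ of $\rho$, and $p$ is a test point.

So Proposition~\ref{classification} applies to $g'$. It shows that $g'\notin\Omega$, and it
gives a run $\rho'$ whose hull contains $p$. An interior point of a run belongs to no flank,
and both steps ending at it belong to that run. Hence $\rho'=\rho$.

It follows that every cluster is of one of three kinds.

{\bf 1)} It lies in $\Omega$. These clusters are the components of the graph of thin classes
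in $\Omega$. By Lemma~\ref{fixed}, they and their types are the same for all
$\sigma\in\mathcal W_K$.

{\bf 2)} It belongs to a side run. Then its size is two.

{\bf 3)} It belongs to a spine run $\rho=0^{m_r}$ and consists of multiples of the classes
$G_{ab}$.

By Lemma~\ref{tent} and~\eqref{values}, two classes $G_{ab}$ of one run are joined exactly
when they have a common index. So each spine run in the middle gives exactly one cluster,
and its size is $m_r\ge3$.

\vspace{2mm}

{\it The spread of a spine cluster.}
Take distinct $a,b,e\in\rho$, and put $g=G_{ab}$ and $g'=G_{be}$. By Lemma~\ref{tent}
and~\eqref{values},
$$
\begin{array}{c}
F(g,\ldots,g)=(-v_a)^{n-1}-v_b^{n-1},\\[1mm]
F(g,\ldots,g,g')=v_b^{n-1},\qquad F(g,\ldots,g,g',g')=-v_b^{n-1}.
\end{array}
$$
Hence $\mu(g,g')=(v_a/v_b)^{n-1}$. Proportional classes give $\mu=0$, and classes without a
common index give a zero denominator. So the spread is the $(n{-}1)$-st power of the ratio
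of the last $v_a$ of the run to the first one. This ratio equals
$$
\frac{\big(\gamma_r+(m_r-1)(n-1)\big)\big(\gamma_r+m_r(n-1)\big)}{\gamma_r(\gamma_r+n-1)} .
$$
For fixed $m_r$ it is strictly decreasing in $\gamma_r>0$. Thus the type of the cluster
determines the pair $(\gamma_r,m_r)$.

\vspace{2mm}

{\it Recovering the word.}
By Lemma~\ref{types}, the ring determines the finite multiset of types of the clusters of
size at least three. Remove from it the types of the clusters of the first kind, which do
not depend on $\sigma$. What remains gives the multiset of pairs $(\gamma_r,m_r)$.

By~\eqref{gamma}, $\gamma_r\ge\gamma_{r-1}$, and equality is possible only if $m_{r-1}=3$.
So the sequence $(\gamma_0,m_0),\ldots,(\gamma_s,m_s)$ is lexicographically nondecreasing,
and it is determined by its multiset. Formula~\eqref{gamma} now gives $k_1,\ldots,k_s$.
Hence the ring determines $\sigma$ within $\mathcal W_K$. \qed

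\subsection{The lower bounds.}
For a given $s$ there are $\binom{2t-6-2s}{s}6^s$ words in our family, and $s\le K\le6s$.

{\it The case $n=3$.} Here $t=42$. The values $s=18$ and $s=19$ together give
$$
\binom{42}{18}6^{18}+\binom{40}{19}6^{19}>1.15\cdot10^{26}
$$
words, with $K$ taking $97$ values. So some $\mathcal W_K$ has more than $10^{24}$ elements.

{\it The case $n\ge4$.} Take $s=t/2-2$. Some $\mathcal W_K$ has at least
$$
\binom{2s+2}{s}\frac{6^s}{5s+1}\ \ge\ \frac{24^s}{(2s+1)(5s+1)}
$$
elements. For $n=4$ we have $s=901$, and this number exceeds $10^{1236}$. In general it is
at least $4^t\cdot(3/2)^{t/2}/(1440\,t^2)$, which exceeds $4^t$ for $t\ge1806$.

Together with Proposition~\ref{distinct} and Theorem~A, this proves part {\it i}.

\subsection{The upper bound.}
Let $Y$ be a smooth projective toric variety of dimension $n+1$ with $-K_Y$ nef. The convex
hull of the generators of its rays is a reflexive polytope, and the fan triangulates the
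boundary of this polytope. By Theorem~B the fan has at most $2t^2$ maximal cones. For the
same reason the determinant of any $n+1$ generators is at most $2t^2$ in absolute value.

Take the generators of one maximal cone as a basis. By Cramer's rule all coordinates of all
generators lie in $[-2t^2,2t^2]$. So the fan is described by a list of $2t^2$ integer
matrices of order $n+1$, repetitions allowed, with entries in this interval. There are at
most $(4t^2+1)^{2(n+1)^2t^2}$ such lists.

The smooth members of $|-K_Y|$ form a connected family, so they are diffeomorphic. This gives
the upper bound for $B_n$. The estimates for $\log\log B_n$ follow from it, from part
{\it i}, and from $2^{2^{n-1}}\le t_n<2^{2^n}$. Theorem~\ref{main} is proved. \qed

\end{document}
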